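\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Degree estimates for any number of generators]{Degree estimates for subalgebras and skew subfields with any number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a linear degree estimate for the subalgebra generated by finitely many rationally independent elements of a free associative algebra, in any characteristic. We prove a corresponding estimate for every finitely generated skew subfield of a free skew field. Over a computable field, each of these subalgebras and skew subfields has decidable membership problem. We also extend the sharp two-generator estimate of Makar-Limanov, Li and Yu to any number of generators, and show that algebraic independence alone gives no computable estimate.
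\end{abstract}

\maketitle

\section{Introduction and the main results}

Throughout, $K$ is a field of any characteristic, $A=K\langle x_1,\dots,x_n\rangle$ with $n\ge2$ and $B=K\langle y_1,\dots,y_m\rangle$ are free associative algebras, and $D$ and $D'$ are their universal skew fields of fractions, the \emph{free skew fields}. For a tuple $f=(f_1,\dots,f_m)$ of nonconstant elements of $A$, put $d_i=\deg f_i$ and $\sigma=d_1+\dots+d_m$. Let $w$ be the weighted degree on $B$ with $w(y_i)=d_i$. A degree estimate is a lower bound for $\deg P(f)$ in terms of $P\in B$.

For two algebraically independent elements, neither of whose degrees divides the other, the sharp estimate is
\begin{equation}\label{two}
\deg P(f_1,f_2)\ge w(P)\,\frac{\deg[f_1,f_2]}{d_1+d_2}.
\end{equation}
It is due to Makar-Limanov and Yu \cite{MLY} in characteristic zero and to Li and Yu \cite{LY} in general. Its commutative model, the inequality of Shestakov and Umirbaev \cite{SU}, was extended to any number of polynomials by Kuroda \cite{K} and V\'en\'ereau \cite{V}.

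To our knowledge, no such extension has been available in the free algebra, and there are two obstacles. The proofs of \eqref{two} use the fact that two dependent leading forms are, up to scalars, powers of one element; this has no counterpart for three forms. Moreover, Umirbaev \cite{U} showed that membership in finitely generated subalgebras of free associative algebras is undecidable. This excludes a computable estimate without hypotheses; see Bahturin and Olshanskii \cite{BO}.

We show that the absence of rational relations is enough. Call $f_1,\dots,f_m$ \emph{rationally independent} if $y_i\mapsto f_i$ extends to a homomorphism $D'\to D$. The number $m$ may exceed $n$.

\begin{theorem}\label{linear}
If $f_1,\dots,f_m\in A$ are rationally independent, then for every nonzero $P\in B$,
$$\deg P(f)\ge \frac{\deg P}{n^{2\sigma+1}}.$$
In particular, if $K$ is computable, a single algorithm decides, for all such $f$ and all $g\in A$, whether $g$ lies in the subalgebra generated by $f$.
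\end{theorem}

For skew subfields no independence hypothesis is needed. Let $f$ be any finite tuple in $D$. Every element $g$ of the skew subfield generated by $f$ over $K$ has a \emph{linear representation}
$$g=uQ^{-1}v,\qquad Q=Q_0+Q_1f_1+\dots+Q_mf_m,$$
where the row $u$, the column $v$ and the square matrices $Q_i$ have entries in $K$. Let $|g|_f$ be the least size of such a matrix $Q$. For $f=x=(x_1,\dots,x_n)$ this is the rank of Cohn and Reutenauer \cite{CR}, which plays the role of the degree of a rational function.

\begin{theorem}\label{skew}
Let $E$ be the skew subfield generated over $K$ by arbitrary $f_1,\dots,f_m\in D$. There is a constant $L$ such that
$$|g|_f\le L\,|g|_x\qquad\text{for all nonzero }g\in E.$$
If $K$ is computable, there is an algorithm, depending on $f$, which decides whether a given element of $D$ lies in $E$ and, if so, expresses it rationally in $f$.
\end{theorem}

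Thus finitely generated skew subfields of $D$ behave in this respect like subgroups of free groups, and unlike subalgebras of $A$.

To state the sharp estimate, let $\Omega$ be the free $A$-bimodule on $dx_1,\dots,dx_n$, graded by $\deg dx_j=1$. Let $d\colon A\to\Omega$ be the derivation with $d(x_j)=dx_j$. For $c=\sum a\otimes b\in A\otimes A$ and $\omega\in\Omega$, write $c\circ\omega=\sum a\omega b$. Borrowing a term from \cite{V}, we define the \emph{parachute} $\nabla$ of $f$ as the least integer such that
\begin{equation}\label{para}
\deg\sum_ic_i\circ df_i\ \ge\ \max_i(\deg c_i+d_i)-\nabla\qquad\text{for all }c_i\in A\otimes A.
\end{equation}
If there is no such integer, $\nabla=\infty$. Let $\rho$ be the least weighted degree of a nonzero relation between the leading forms $\bar f_1,\dots,\bar f_m$, with $\rho=\infty$ if there is none.

\begin{theorem}\label{sharp}
If $\nabla<\infty$, then $f_1,\dots,f_m$ are algebraically independent, and for every nonzero $P\in B$,
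$$\text{\rm(a)}\ \ \deg P(f)\ge w(P)\Bigl(1-\frac{\nabla}{\rho}\Bigr),\qquad
\text{\rm(b)}\ \ \deg P(f)\ge\Bigl\lfloor\frac{\deg P}{2n^{\nabla}}\Bigr\rfloor.$$
If the commutative images of the $f_i$ have a Jacobian matrix of rank $m$, then $\nabla\le\sigma-m$. If $m=2$ and $[f_1,f_2]\ne0$, then $\nabla\le d_1+d_2-\deg[f_1,f_2]$.
\end{theorem}

Part (a) contains \eqref{two} and is sharp for every $m\ge2$. It applies to automorphisms in all ranks.

\begin{corollary}\label{aut}
Let $x_i\mapsto f_i$ be a non-affine automorphism of $A$. Then its inverse has degree less than $4n^{\sigma-n}$, and the leading forms of the $f_i$ satisfy a nonzero relation of weighted degree at most $\sigma-n+1$.
\end{corollary}

Finally, rational independence in Theorem \ref{linear} cannot be weakened to algebraic independence.

\begin{theorem}\label{none}
For some $m$ there are algebraically independent $f_1,\dots,f_m\in K\langle x_1,x_2\rangle$ such that no computable function $\varphi$ satisfies $\deg P\le\varphi(\deg P(f))$ for all nonzero $P\in B$.
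\end{theorem}

The derivations and tensor products used below are standard tools from Dicks and Lewin \cite{DL} and Schofield \cite{S}. The finite-dimensional spaces in the proofs of Theorems \ref{linear} and \ref{skew} are modelled on the core graphs of Stallings \cite{St}. For skew subfields of finite index, Derksen and Vol\v{c}i\v{c} \cite{DV} use multiplication matrices similar to ours. The idea of encoding a machine in a subalgebra, used for Theorem \ref{none}, comes from the undecidability results of \cite{U}.

\section{Proof of the main results}

We begin with notation and standard facts. Put $\deg0=-\infty$. Let $A_{\le k}$ and $A_{<k}$ be the spaces of elements of degree at most $k$ and less than $k$. The operation $\circ$ makes $\Omega$ a free left module over $A^e=A\otimes A^{\rm op}$. Write $dg=\sum_j\partial_jg\circ dx_j$. Thus $\partial_j$ sends a word to the sum of the tensors $u\otimes v$ over its factorizations $ux_jv$. With the same notation in $B$, the chain rule reads
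\begin{equation}\label{chain}
d(P(f))=\sum_i(\partial_iP)(f)\circ df_i.
\end{equation}

The skew field $D$ is obtained from $A$ by universally inverting all full matrices \cite[Chapter 7]{C}. Hence $\partial_j$ extends to a derivation $D\to D\otimes D$, for the bimodule structure $a(p\otimes q)b=ap\otimes qb$.

Let $U$ be a skew field and $\tau$ a central indeterminate. A square matrix over $U[\tau]$ that is invertible at $\tau=1$ is invertible over $U(\tau)$. Indeed, a nonzero polynomial row annihilating it could be divided by $\tau-1$ until its value at $1$ is nonzero. In particular, $y_i\mapsto\tau y_i$ extends to an embedding $D'\to D'(\tau)$. Let $\nu(a)$ be the degree in $\tau$ of the image of $a\in D'$. Then
$$\nu(ab)=\nu(a)+\nu(b),\qquad \nu(a+b)\le\max(\nu(a),\nu(b)),$$
and $\nu(P)=\deg P$ for $P\in B$.

The degree of a row is the largest degree of its entries, and $\det$ is the Dieudonn\'e determinant.

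\begin{lemma}[\textbf{on inverses}]\label{inv}
Let $H$ be a square matrix over $U[\tau]$, invertible over $U(\tau)$, whose $i$-th row has degree at most $e_i$. Then $\deg\det H\ge0$, and every row $c$ over $U(\tau)$ satisfies
$$\max_i(\deg c_i+e_i)\le\deg(cH)+\sum_ie_i-\deg\det H.$$
\end{lemma}

\begin{proof}
The Euclidean algorithm makes $H$ triangular by row operations over $U[\tau]$, so $\deg\det H\ge0$.

The matrix $\widehat H=\operatorname{diag}(\tau^{-e_i})H$ has entries in the valuation ring $\mathcal O$ of elements of degree at most $0$. Pivoting on entries of largest degree, we get $\widehat H=G\operatorname{diag}(\tau^{-k_i})G'$. Here $k_i\ge0$, and $G,G'$ are products of elementary, permutation and invertible diagonal matrices over $\mathcal O$. Thus $\sum k_i=\sum e_i-\deg\det H$. Multiplication by $G$ or $G'$ preserves the degree of a row, so multiplication by $\widehat H$ lowers it by at most $\sum k_i$. Apply this to the row $(c_i\tau^{e_i})$.
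\end{proof}

Consider $\Lambda=D'\otimes A$ as a left $D'$-space and a right $A$-module, graded by the degree of the second factor. Let $J$ be the sub-bimodule generated by
$$g_i=y_i\otimes1-1\otimes f_i\qquad(1\le i\le m).$$
Let $J_k$ be the $D'$-span of the $g_iv$, where $v$ is a word and $d_i+\deg v\le k$.

\begin{lemma}[\textbf{on reduction}]\label{red}
Every element of $J$ of degree at most $k$ lies in $J_{k+\sigma}$.
\end{lemma}

\begin{proof}
We use Cohn's weak algorithm \cite[Chapter 2]{C}. Suppose that nonzero homogeneous elements $\bar h_j\in\Lambda$ satisfy a nontrivial homogeneous relation $\sum a_{j,v}\bar h_jv=0$, with $a_{j,v}\in D'$. Choose a shortest word $v$ occurring in it. Keep only the terms whose words end in $v$, and cancel $v$. This expresses one $\bar h_j$ as a homogeneous combination of the others.

Start with $h_j=g_j$. As long as the leading forms satisfy a nontrivial relation, use such an expression to lower the degree of one $h_j$, and discard it if it becomes zero. Put $\Delta=\sigma-\sum\deg h_j$, summed over the remaining elements. At every stage
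$$h_j\in J_{\deg h_j+\Delta}.$$
Indeed, a modified element is a combination of multiples of the old $h_l$ whose degrees do not exceed its own old degree, and $\Delta$ increases by the amount by which that degree drops.

The process stops with generators of $J$ whose leading forms satisfy no relation, and with $\Delta\le\sigma$. An element of $J$ of degree at most $k$ is then a $D'$-combination of elements $h_jv$ of degree at most $k$. All of these lie in $J_{k+\sigma}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{linear}]
After translating the $y_i$, we may assume that the $f_i$ have no constant terms. The map $\pi\colon\Lambda\to D$, $a\otimes b\mapsto a(f)b$, is defined by rational independence. It kills $J$, so $1\otimes1\notin J$.

Let $e=\max d_i$. Let $V_0\subseteq V_1$ be the images of $D'\otimes A_{<e}$ and $D'\otimes A_{\le e}$ in $\Lambda/J$. Choose words $b_1=1,b_2,\dots,b_p$ of length less than $e$ giving a $D'$-basis of $V_0$. Extend them by words of length $e$ to a basis $b_1,\dots,b_q$ of $V_1$, and put
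$$\Bigl\|\sum a_kb_k\Bigr\|=\max_k\nu(a_k),\qquad L=n^{2\sigma+1}.$$

We claim that $\|b\|\le L$ for each word $b$ of length at most $e$. Write $b=\sum a_kb_k$ in $V_1$. By the Lemma on reduction,
$$1\otimes b-\sum a_k\otimes b_k\in J_{e+\sigma}.$$
Choose a basis of $J_{e+\sigma}$ among the $g_iv$. It has at most $\dim A_{\le2\sigma}<L$ elements, and together with the $1\otimes b_k$ it is independent over $D'$. Write all these elements as rows in the basis of words, and choose columns forming an invertible square matrix $H$. The rows coming from the $g_iv$ have entries in $B$ of degree at most $1$, and the other rows are scalar. The $a_k$ are entries of a row $c$ for which $cH$ is scalar. Substitute $\tau y_i$ for $y_i$. The Lemma on inverses gives $\nu(a_k)\le L$, as claimed. Consequently
\begin{equation}\label{step}
\|zx_j\|\le\|z\|+L\qquad(z\in V_0,\ 1\le j\le n).
\end{equation}

Next we show that
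\begin{equation}\label{norm}
\|z\|\le L\deg\pi(z)\qquad\text{for all }z\in B\otimes A_{<e}.
\end{equation}
Give a monomial $u\otimes v$ the weight $w(u)+\deg v$, and use induction on the largest weight in $z$. Scalars satisfy \eqref{norm}. If $v\ne1$, split off its last letter. If $v=1$ and $u=u'y_i$, replace $u\otimes1$ by $u'\otimes f_i$, which is congruent to it modulo $J$, and split off the last letters of $f_i$. We obtain
$$z\equiv\alpha+\sum_jz_jx_j\pmod J,$$
where $\alpha\in K$ and the $z_j\in B\otimes A_{<e}$ have smaller weight. Then $\pi(z)=\alpha+\sum\pi(z_j)x_j$ in $A$. Hence $\deg\pi(z_j)\le\deg\pi(z)-1$, and $\alpha=0$ if $\pi(z)=0$. Now \eqref{step} and the induction hypothesis give \eqref{norm}.

For $z=P\otimes1$, inequality \eqref{norm} is $\deg P\le L\deg P(f)$. Membership of $g$ is therefore decided by a finite linear system for the coefficients of $P$.
\end{proof}

We turn to skew subfields. Let $E$ be generated by $f_1,\dots,f_m\in D$, and put $x_0=1$. Call a linear representation $g=uQ^{-1}v$, with $Q=\sum_{j=0}^nQ_jx_j$ of size $r$, \emph{reduced} if the entries of $s=Q^{-1}v$ are linearly independent over $K$.

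A representation of $g\ne0$ that is not reduced can be shortened. After a scalar change of basis, the last entry of $s$ is zero. Delete the last column of $Q$ and the last entry of $u$. Then keep $r-1$ rows of the system $Qs=v$ whose matrix is invertible. In particular, a representation of least size is reduced.

\begin{lemma}[\textbf{on cores}]\label{core}
There is a finite-dimensional left $E$-subspace $V$ of $D$, containing $1$, with the following property. For every reduced representation $uQ^{-1}v$ of an element of $E$, all entries of $uQ^{-1}$ lie in $V$.
\end{lemma}

\begin{proof}
Choose a finite-dimensional left $E$-subspace $W$ of $D$ such that $1\in W$ and $\partial_jf_i\in W\otimes D$ for all $i,j$. The formulas
$$\partial_j(gh)=(\partial_jg)h+g\,\partial_jh,\qquad\partial_j(g^{-1})=-g^{-1}(\partial_jg)g^{-1}$$
show that $\partial_jg\in W\otimes D$ for every $g\in E$. Put $V=\sum_{j=0}^nWx_j$.

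Let $g=uQ^{-1}v\in E$ be reduced of size $r$, and put $\xi=uQ^{-1}$. For $j\ge1$,
$$\partial_jg=-\sum_k(\xi Q_j)_k\otimes s_k.$$
As the $s_k$ are independent, $\xi Q_j$ has entries in $W$. Hence $\xi Q_0=u-\sum_{j\ge1}\xi Q_jx_j$ has entries in $V$. Since $Q$ is invertible, the scalar matrix $(Q_0\ Q_1\ \cdots\ Q_n)$ has rank $r$, and so has a scalar right inverse. Therefore $\xi$ has entries in $V$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{skew}]
Choose an $E$-basis $b_1=1,b_2,\dots,b_p$ of $V$, and extend it to a basis $b_1,\dots,b_q$ of $\sum_{j=0}^nVx_j$. Define $p\times q$ matrices $C_0,\dots,C_n$ over $E$ by
$$b_kx_j=\sum_l(C_j)_{kl}b_l.$$
Taking a direct sum of linear representations of their entries, write $C_j=SR^{-1}T_j$. Here $S$ and the $T_j$ are scalar matrices, and $R$ is an invertible linear matrix in $f$, of size $t$ say. These data depend only on $f$.

Let $g=uQ^{-1}v\in D$ be reduced of size $r$. A row $\xi\in V^r$ has a row of coordinates $z\in E^{rp}$. In these coordinates the equation $\xi Q=u$ becomes
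\begin{equation}\label{system}
z\Pi=u\otimes(1,0,\dots,0),\qquad\Pi=\sum_{j=0}^nQ_j\otimes C_j.
\end{equation}
The rows of $\Pi$ are left independent over $E$, since $\xi Q=0$ implies $\xi=0$. So some $rp$ columns of $\Pi$ form an invertible matrix $\Pi'$.

Suppose that $g\in E$. By the Lemma on cores, \eqref{system} has a solution. The element $g=\xi v$ equals its own coordinate at $b_1$. Hence $g=u'(\Pi')^{-1}v'$ for a scalar row $u'$ and a scalar column $v'$. Moreover, $\Pi'=(I_r\otimes S)(I_r\otimes R)^{-1}T$, where the scalar matrix $T$ consists of the chosen columns of $\sum Q_j\otimes T_j$. The matrix
$$\begin{pmatrix}I_r\otimes R&T\\ I_r\otimes S&0\end{pmatrix}$$
is linear in $f$ and invertible, and the lower right block of its inverse is $-(\Pi')^{-1}$. Taking $r=|g|_x$, we get $|g|_f\le(t+p)|g|_x$.

Now let $K$ be computable. A linear matrix in $x$ of size $r$ is invertible over $D$ if and only if it is nonsingular at generic $N\times N$ matrices, for any one $N\ge r$ \cite{DM}. For a scalar row $\alpha$, apply this to the matrix $Q$ bordered by $v$ and $\alpha$. It follows that $\alpha Q^{-1}v=0$ if and only if this expression vanishes at generic matrices of size $r+1$. Thus we can test equality in $D$, carry out Gaussian elimination over $D$, and find the $K$-linear relations between the entries of $Q^{-1}v$. In particular, we can compute a reduced representation of any nonzero $g\in D$.

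The algorithm stores the matrices $C_j$ as expressions in $f$, and solves \eqref{system} by Gaussian elimination over $E$. If there is no solution, then $g\notin E$. If there is one, it gives the coordinates of $g=\xi v$ in the basis $b_1,\dots,b_p$. Then $g\in E$ exactly when all coordinates but the first vanish, and the first coordinate is the required expression.
\end{proof}

We return to $f_1,\dots,f_m\in A$ and assume that $\nabla<\infty$. Then the $f_i$ are algebraically independent. Otherwise, take $P\ne0$ of least degree with $P(f)=0$. By \eqref{para} and \eqref{chain}, all $(\partial_iP)(f)$ vanish. Substitution of $f$ is injective on the polynomials of degree less than $\deg P$, hence also on the tensor square of that space. So all $\partial_iP$ vanish and $P$ is a constant, which is absurd.

Order the words in $y_1,\dots,y_m$ first by $w$, or first by length, and then lexicographically. Either choice gives a well-order $\preceq$ compatible with multiplication. For a word $u$, put
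$$\mu(u)=\min\{\deg P(f): P\in B\text{ has leading word }u\}.$$
Choose $P_u$ attaining this minimum, with leading coefficient $1$. The $P_u$ form a basis of $B$.

\begin{lemma}[\textbf{on splitting}]\label{split}
For all words $u,v$ and all $i$,
$$\mu(uy_iv)\ge\mu(u)+d_i+\mu(v)-\nabla.$$
\end{lemma}

\begin{proof}
The leading forms of the $P_u(f)$ are linearly independent. Indeed, a relation between those of one degree would give a polynomial $P$ with some leading word $u$ and $\deg P(f)<\mu(u)$. Hence, for $T=\sum t_{uv}P_u\otimes P_v$,
$$\deg T(f)=\max\{\mu(u)+\mu(v):t_{uv}\ne0\}.$$

Take $P=P_{uy_iv}$ and $T=\partial_iP$. Then $T$ is a combination of tensors $u'\otimes v'$ with $u'y_iv'\preceq uy_iv$. Such a tensor contributes to $t_{uv}$ only if $u'\succeq u$ and $v'\succeq v$, which forces $u'=u$ and $v'=v$. So $t_{uv}=1$. By \eqref{para} and \eqref{chain},
$$\deg P(f)\ge\deg d(P(f))\ge\deg T(f)+d_i-\nabla\ge\mu(u)+\mu(v)+d_i-\nabla.$$
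The left side is $\mu(uy_iv)$.
\end{proof}

The next two lemmas bound the parachute. Let $F$ be the free group on $x_1,\dots,x_n$, with a two-sided invariant order refining the degree. Then $A^e$ is contained in the group algebra of $F\times F^{\rm op}$. Order this product first by total degree, then by the degree of the first component, and then lexicographically.

\begin{lemma}[\textbf{on Jacobians}]\label{jac}
If the commutative images of the $f_i$ have a Jacobian matrix of rank $m$, then $\nabla\le\sigma-m$.
\end{lemma}

\begin{proof}
Extending $K$ cannot decrease $\nabla$, and translating the $x_j$ does not change it. So we may assume that some $m\times m$ submatrix $H$ of $(\partial_jf_i)$ has an invertible constant term. Let $U$ be the Malcev--Neumann skew field of series on $F\times F^{\rm op}$ with well-ordered support. The geometric series shows that $H$ is invertible over $U$.

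Map $A^e$ to $U[\tau]$ by multiplying the component of degree $k$ by $\tau^k$. This preserves degrees, and the image $H(\tau)$ is invertible over $U(\tau)$. For a row $c$ over $A^e$ we have $\deg\sum c_i\circ df_i\ge\deg(cH)+1$. The Lemma on inverses with $e_i=d_i-1$ gives
\begin{equation}\label{det}
\nabla\le\sigma-m-\deg\det H(\tau),
\end{equation}
and $\deg\det H(\tau)\ge0$.
\end{proof}

From now on we use Malcev--Neumann series in which every nonempty subset of the support has a greatest element. Write $\operatorname{lw}(a)$ for the greatest word of a nonzero series $a$ on $F$. Bergman's Lemma on centralizers (\cite{B}; see also \cite[Lemma 2.1]{LY}) states that $a$ is conjugate, by a series with leading term $1$, to a series supported in the centralizer of $\operatorname{lw}(a)$.

\begin{lemma}[\textbf{on commutators}]\label{comm}
If $m=2$ and $h=[f_1,f_2]\ne0$, then $\nabla\le d_1+d_2-\deg h$.
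\end{lemma}

\begin{proof}
Let $Z$ be the centralizer of $\operatorname{lw}(f_1)$, a cyclic group. As in \cite{LY}, conjugate so that $f_1$ is supported in $Z$. The part of $f_2$ supported in $Z$ then commutes with $f_1$, so the conjugate of $h$ is supported outside $Z$. This conjugation preserves leading words. Hence $\operatorname{lw}(h)$ does not commute with $\operatorname{lw}(f_1)$.

Let $U$ be the skew field of series on $F\times F^{\rm op}$. We claim that $d\bar f_1$ and $d\bar h$ are left independent over $U$. Suppose not. Choose positive powers $a$ of $\bar f_1$ and $b$ of $\bar h$ of the same degree $e$. Then $db=\theta\circ da$ for some $\theta\in U$. The $U$-linear map $dx_j\mapsto x_j\otimes1-1\otimes x_j$ sends $da$ to $a\otimes1-1\otimes a$, and likewise for $b$. Therefore
$$\theta=(b\otimes1-1\otimes b)\sum_{k\ge0}a^{-k-1}\otimes a^k.$$
So $\theta$ is $ba^{-1}\otimes1$ plus terms whose second component has degree at least $e$. Write $a=\sum x_ja_j$ and $b=\sum x_jb_j$. In $\partial_jb=\theta\,\partial_ja$, compare the terms whose second component has degree $e-1$. We get $1\otimes b_j=ba^{-1}\otimes a_j$ for all $j$, so $ba^{-1}\in K$. Then $\operatorname{lw}(f_1)$ and $\operatorname{lw}(h)$ have a common positive power and hence commute. This contradiction proves the claim.

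Put $\lambda_i=f_i\otimes1-1\otimes f_i$. Then $dh=\lambda_1\circ df_2-\lambda_2\circ df_1$. Hence, for $c_1,c_2\in A^e$, there is $c\in U$ with
$$c_1\circ df_1+c_2\circ df_2=c\circ df_1+c_2\lambda_1^{-1}\circ dh.$$
By the claim, the leading forms of the two terms on the right cannot cancel. So the degree of the left side is at least $\deg c_2-d_1+\deg h$. By symmetry it is also at least $\deg c_1-d_2+\deg h$. These two inequalities give the stated bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
It remains to prove (a) and (b). If $u$ is the leading word of $P$, then $\deg P(f)\ge\mu(u)$.

For (a), order the words first by $w$. If $w(v)<\rho$, then $\mu(v)=w(v)$, by the definition of $\rho$. Reading $u$ from the left, write
$$u=u_0y_{i_1}u_1\cdots y_{i_k}u_k,\qquad w(u_t)<\rho,\quad w(u_{t-1}y_{i_t})\ge\rho.$$
Then $k\le w(P)/\rho$. Applying the Lemma on splitting $k$ times gives $\mu(u)\ge w(P)-k\nabla$, which proves (a).

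For (b), order the words first by length. Call a word $v$ \emph{small} if $\mu(v)<\nabla$. There are at most $\dim A_{<\nabla}\le n^\nabla-1$ small words. If $v=v'y_iv''$ is small, then $\mu(v')+\mu(v'')\le2\nabla-2$, so $v'$ or $v''$ is small. The prefixes of $v$ are distinct words, and so are its suffixes. Hence a small word has length at most $2n^\nabla-2$.

Now write $u=u_0y_{i_1}u_1\cdots y_{i_k}u_k$, where $k=\lfloor\deg P/(2n^\nabla)\rfloor$ and $u_0,\dots,u_{k-1}$ have length $2n^\nabla-1$. These $k$ words are not small. The Lemma on splitting gives $\mu(u)\ge k\nabla+k(1-\nabla)=k$.
\end{proof}

To recover \eqref{two}, suppose that neither of $d_1,d_2$ divides the other. A homogeneous relation of weighted degree less than $d_1+d_2$ could contain only pure powers of $y_1$ and $y_2$, and would have to contain both. This is impossible, since $\operatorname{lcm}(d_1,d_2)>d_1+d_2$. So $\rho\ge d_1+d_2$, and (a) together with the Lemma on commutators gives \eqref{two}.

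\begin{proof}[\bf Proof of Corollary \ref{aut}]
The commutative Jacobian matrix is invertible, so $\nabla\le\sigma-n$. Write $x_j=P_j(f)$. By (b), $\deg P_j<4n^\nabla$. As the automorphism is not affine, $w(P_j)>1=\deg P_j(f)$ for some $j$, and hence $w(P_j)\ge\rho$. If $\rho>\nabla$, then (a) gives $1\ge\rho-\nabla$. In either case $\rho\le\nabla+1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{none}]
Two stacks can simulate a Turing machine \cite{HU}. So there is a deterministic two-stack automaton for which it is undecidable whether a given configuration leads to the final state $q_*$. Write configurations as words $uqv$, where $q$ is the state and the tops of the stacks $u,v$ are next to $q$. We may assume that $q_*$ has no instructions and that every other state $q$ reads only one stack. Its instructions then all have the form $qa\to uq'v$, or all have the form $aq\to uq'v$, with at most one for each stack letter $a$.

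Add a stack letter $\#$, and put $\#\#$ in front of the right side of each instruction. Also add $q\#\to\#\#q$ for states reading the right stack, and $\#q\to q\#\#$ for states reading the left stack. The added instructions can be applied only finitely many times in succession, and deleting $\#$ recovers the old computation. So reaching $q_*$ is still undecidable, and every instruction now increases the length. Finally, add a second copy $\hat q$ of each state and a second copy of all instructions, with $\hat q_*=q_*$.

In the free algebra on the stack letters and the states, let $f$ consist of the stack letters and the elements $\ell-r$, one for each instruction $\ell\to r$. The lowest forms of these elements are the stack letters and the words $\ell$. They generate a free monoid: in a product of them, each state letter determines the factor containing it, and the remaining letters are factors by themselves. Hence the $f_i$ are algebraically independent.

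The subalgebra generated by $f$ is graded by the number of state letters. Its component of degree one is spanned by the differences of consecutive configurations. Let $c$ be a configuration in the first copy and $\hat c$ its second copy. Then $c-\hat c$ lies in the subalgebra if and only if $c$ and $\hat c$ are connected in the undirected graph of transitions. Each configuration has at most one successor, so this holds if and only if the two computations meet. They meet exactly when $c$ leads to $q_*$.

A computable $\varphi$ would reduce this question to a finite linear system with coefficients in the prime field, and so would decide it. Hence no such $\varphi$ exists. To move the example into $K\langle x_1,x_2\rangle$, replace the letters by distinct words of one common length in $x_1,x_2$.
\end{proof}

\begin{example}
Let $n=m\ge3$ and $r\ge1$. Take
$$f_1=x_1,\qquad f_2=x_1x_2^r,\qquad f_3=x_2^rx_1+x_3,\qquad f_i=x_i\ \ (i>3).$$
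Then $\rho=r+2$. The matrix $(\partial_jf_i)$ is triangular, and \eqref{det} gives $\nabla\le2r-r=r$. For $P=(y_1y_3-y_2y_1)^k$ we have $P(f)=(x_1x_3)^k$, so
$$\deg P(f)=2k=w(P)\Bigl(1-\frac r{r+2}\Bigr).$$
Thus $\nabla=r$ and Theorem \ref{sharp}(a) is attained. For $m=2$ sharpness is shown in \cite{LY}.
\end{example}

\begin{example}
Take $f_1=x_1$ and $f_{i+1}=x_{i+1}+x_i^2$ for $i<n$. Then $\sigma=2n-1$ and $\nabla\le n-1$, while $x_n=P(f)$ with $\deg P=2^{n-1}$. So the constants in Theorems \ref{linear} and \ref{sharp}(b) cannot be replaced by polynomials in $n$ and $\sigma$.
\end{example}

\begin{remark}
We leave two questions open. The constant and the algorithm in Theorem \ref{skew} depend on the finitely many matrices $C_j$, and we do not know how to compute these from $f$. This is close to the problem of deciding rational independence mentioned in \cite{DV}. We also do not know whether, for fixed $n$ and $m$, the constant in Theorem \ref{linear} can be taken polynomial in $\sigma$.
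\end{remark}

\end{document}
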